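\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\def\reg{\operatorname{reg}}
\def\mm{{\mathfrak m}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Regularity of the Rees algebra and of the fiber ring]{On the difference between the regularities of the Rees algebra and of the fiber ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of D.~T.~Trung's theorem that the ideal $(x^{157},x^{35}y^{122},x^{98}y^{59},y^{157})$ violates a conjecture of Eisenbud and Ulrich on the regularities of the Rees algebra and of the fiber ring. The proof rests on four monomial identities and the equality $14\cdot 13-5\cdot 5=157$. The same argument shows that the difference between the two regularities is unbounded.
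\end{abstract}

\maketitle

\section*{Introduction}

For a Noetherian standard graded ring $S$ with irrelevant ideal $S_+$, write $a_i(S)$ for the top degree of the local cohomology module $H^i_{S_+}(S)$, the top degree of the zero module being $-\infty$. The Castelnuovo-Mumford regularity of $S$ is the number
$$\reg S=\max_i\,(a_i(S)+i).$$

Let $A$ be a polynomial ring over a field, with maximal graded ideal $\mm$. Two such rings are attached to a graded ideal $I\subseteq A$: the Rees algebra $R(I)=\oplus_{n\ge0}I^n$ and the fiber ring $F(I)=\oplus_{n\ge0}I^n/\mm I^n$. Their regularities are closely tied to the reduction numbers $r_J(I)=\min\{n\mid I^{n+1}=JI^n\}$, where $J\subseteq I$. In their work on the stabilization of $\reg I^n$, Eisenbud and Ulrich \cite{EU} proposed a statement which, for polynomial rings, reads as follows.

\medskip
\noindent{\bf Conjecture}. {\it The equality $\reg R(I)=\reg F(I)$ holds whenever $I$ is $\mm$-primary and generated by forms of a single degree.}
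\medskip

In two variables, Rossi, D.~T.~Trung and N.~V.~Trung \cite{RTT} expressed both regularities through the Ratliff-Rush closures of the powers of $I$, and verified the conjecture for several classes of monomial ideals. D.~T.~Trung \cite[Proposition 3.3]{DT} then disproved it. He showed that
$$\reg R(I)>\reg F(I)=r_J(I)=20$$
for $I=(x^{157},x^{35}y^{122},x^{98}y^{59},y^{157})$ and $J=(x^{157},y^{157})$, an example found by a computer search. His proof is the only earlier one known to us. It uses the two regularity formulas of \cite{RTT}, a description of Ratliff-Rush closures by numerical semigroups going back to \cite{Cr}, and two criteria derived from these. Three separate case analyses of linear Diophantine equations then give $r_J(I)$, $\reg F(I)$ and the bound for $\reg R(I)$.

The purpose of this note is to prove the same theorem directly from the definitions. The key observation is that $F(I)$ is a free module over $k[x^{157},y^{157}]$, because it has rank $157$ and an evident set of $157$ generators. The degrees of these generators give $r_J(I)$ and $\reg F(I)$ at once, and their independence gives the one non-membership statement needed for $\reg R(I)$. Neither Ratliff-Rush theory nor any Diophantine case analysis is required.

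Section 1 sets up notation and proves two standard facts. Section 2 contains the proof of the theorem. Section 3 is a supplement, not needed for that proof. There we place the example in a family in which $\reg R(I)-\reg F(I)$ takes every positive value, and we obtain by hand the value $\reg R(I)=21$, which is reported in \cite{DT} as the result of a computation.

\section{Regularity and reductions}

From now on $A=k[x,y]$, where $k$ is any field, and $I$ is generated by monomials of degree $d$, among them $X=x^d$ and $Y=y^d$. Put
$$J=(X,Y),\qquad P=k[X,Y],\qquad R=R(I)=\oplus_{n\ge 0}I^nt^n\subseteq A[t].$$
Since $I^n/\mm I^n\cong (I^n)_{nd}$, we identify $F=F(I)$ with the subalgebra of $A$ generated by these monomials. Thus $F_n=(I^n)_{nd}$ and $I^n=F_nA$. To keep the two gradings apart, we say that the elements of $F_n$ have {\it weight} $n$.

As $(x^iy^{d-i})^d=X^iY^{d-i}$, the ideals $(X,Y)F$ and $(Xt,Yt)R$ have radicals $F_+$ and $R_+$. They can therefore be used to compute local cohomology.

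The first lemma is a special case of the well-known equality of regularity and reduction number for Cohen-Macaulay graded algebras; see \cite{Tr}.

\begin{Lemma}\label{fiber}
Suppose that $F$ is a free $P$-module with a homogeneous basis of maximal weight $r$. Then $\reg F=r_J(I)=r$.
\end{Lemma}

\begin{proof}
The module $F$ is a direct sum of modules $P(-s)$, one for each basis element of weight $s$. The only nonzero local cohomology module of $P(-s)$ is the second, which has top degree $s-2$. Hence $\reg F=r$.

Next, $n\ge r_J(I)$ if and only if $F_{s+1}=XF_s+YF_s$ for all $s\ge n$. This says that $F/(X,Y)F$ vanishes in weights greater than $n$, that is, $n\ge r$.
\end{proof}

The second lemma is a variant of the fact that $I^{n+1}:I=I^n$ for $n\ge\reg R$ \cite{RTT}. We prove it by means of the module $A[t]/R$, a device used in \cite{Pu}.

\begin{Lemma}\label{rees}
If $w\in A\setminus I^n$ and $Xw,Yw\in I^{n+1}$, then $\reg R\ge n+1$.
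\end{Lemma}

\begin{proof}
The class of $wt^n$ in $A[t]/R$ is nonzero and is killed by $Xt$ and $Yt$, so $H^0_{R_+}(A[t]/R)_n\neq0$. Since $A[t]$ is a domain, $H^0_{R_+}(A[t])=0$. Hence $H^0_{R_+}(A[t]/R)$ embeds in $H^1_{R_+}(R)$, and $a_1(R)\ge n$.
\end{proof}

\section{The case of degree 157}

\begin{Theorem}[{\cite[Proposition 3.3]{DT}}]\label{main}
Over any field $k$, the ideals $I=(x^{157},x^{35}y^{122},x^{98}y^{59},y^{157})$ and $J=(x^{157},y^{157})$ of $k[x,y]$ satisfy
$$\reg R(I)>\reg F(I)=r_J(I)=20.$$
\end{Theorem}

\begin{proof}
Put $f=x^{35}y^{122}$ and $g=x^{98}y^{59}$, so that $F=P[f,g]$. We have
\begin{gather}
f^{14}=g^5Y^9,\qquad g^{13}=f^5X^7Y,\qquad f^9g^8=X^7Y^{10},\label{three}\\
xX^2f^5=yY^2g^5.\label{fourth}
\end{gather}
Indeed, in each identity the two sides have the same degree and the same exponent of $x$, namely $490$, $1274$, $1099$ and $490$ respectively.

By \eqref{three}, the vector space $F/(X,Y)F$ is spanned by the products
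$$f^ig^j\quad\text{with}\quad 0\le i<14,\quad 0\le j<13,\quad\text{and } (i<9 \text{ or } j<8).$$
There are $14\cdot13-5\cdot5=157$ of them, and they generate the $P$-module $F$ by the graded Nakayama lemma. On the other hand, $1,f,\ldots,f^{156}$ are linearly independent over $P$, because their exponents of $x$ are distinct modulo $157$. So the kernel of the resulting surjection $P^{157}\to F$ has rank zero and, being torsion-free, vanishes. The $157$ products therefore form a basis of $F$. Those of maximal weight are
$$p=f^{13}g^7\quad\text{and}\quad q=f^8g^{12},$$
and Lemma \ref{fiber} gives $\reg F=r_J(I)=20$.

By \eqref{fourth} we have $xX^2p=yY^2q$, so we may define
$$w=\frac{xXp}{Y}=\frac{yYq}{X}.$$
Both $Xw$ and $Yw$ lie in $I^{21}$. In particular $w$ is a monomial of $A$, and its degree is $20\cdot157+1$. If $w$ were in $I^{20}$, it would be $x$ or $y$ times a monomial of $F_{20}$, so that $Xp\in YF$ or $Yq\in XF$. Both are impossible, because $p$ and $q$ belong to a basis of $F$ over $k[X,Y]$. Thus $w\notin I^{20}$, and Lemma \ref{rees} gives $\reg R\ge21$.
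\end{proof}

\begin{Remark}{\rm
The identities \eqref{three} occur in additive form in \cite{DT}, where they are used to bound $r_J(I)$, and $w=x^{1299}y^{1842}$ is the monomial used there as well. Testing the Cohen-Macaulay property by counting monomials modulo $(X,Y)$ is a standard method; see Se and Serio \cite{SS} for rings with four monomial generators. Triples of relations such as \eqref{three}, and the L-shaped sets of exponents they cut out, are familiar from numerical semigroups with three generators \cite{He,Ro}. What we add is that this count applies to the example and, together with \eqref{fourth}, makes all the remaining arithmetic unnecessary.}
\end{Remark}

\section{Analysis of a family of counter-examples}

The gap between the two regularities comes from the exponent $2$ in \eqref{fourth}. We now replace this exponent by an arbitrary integer $m\ge2$. The ideal of Theorem \ref{main} is the case $(a,b,c,e,m)=(9,5,7,8,2)$ of the following result, which therefore gives $\reg R(I)=21$ for that ideal.

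\begin{Theorem}\label{family}
Let $a,b,c,e$ be positive integers with $c\le e$, and put $d=ab+be+ea$. Assume that $abc=md+1$ for an integer $m\ge2$. Let $I=(x^d,f,g,y^d)$, where
$$f=x^{bc}y^{d-bc},\qquad g=x^{(a+b)c}y^{d-(a+b)c}.$$
Then $F(I)$ is Cohen-Macaulay and, with $r=a+b+e-2$,
$$\reg F(I)=r_J(I)=r,\qquad \reg R(I)=r+m-1.$$
\end{Theorem}

\begin{proof}
Note that $(a+b)c<d$ because $c\le e$, and that $c>m$ because $abc>md>mab$. Comparing degrees and exponents of $x$, we find
\begin{gather}
f^{a+b}=g^bY^a,\qquad g^{b+e}=f^bX^cY^{e-c},\qquad f^ag^e=X^cY^{a+e-c},\label{gthree}\\
xX^mf^b=yY^mg^b.\label{gfourth}
\end{gather}

{\it The fiber ring.} By \eqref{gthree}, the $P$-module $F$ is generated by the family $B$ of products
$$f^ig^j\quad\text{with}\quad 0\le i<a+b,\quad 0\le j<b+e,\quad\text{and }(i<a\text{ or }j<e).$$
It has $(a+b)(b+e)-b^2=d$ members. The equation $abc=md+1$ shows that $bc$ is prime to $d$, so $1,f,\ldots,f^{d-1}$ are independent over $P$. As before, $B$ is a basis, and in particular $F$ is Cohen-Macaulay. The maximal weight in $B$ is $r$, attained by $p=f^{a+b-1}g^{e-1}$ and $q=f^{a-1}g^{b+e-1}$. Hence $\reg F=r_J(I)=r$.

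\smallskip
{\it The lower bound for $\reg R$.} By \eqref{gfourth} we may define
$$w=\frac{xX^{m-1}p}{Y}=\frac{yY^{m-1}q}{X}.$$
Then $Xw,Yw\in I^{r+m-1}$, and $w$ is a monomial of $A$ of degree $(r+m-2)d+1$. Since $X^{m-1}p\notin YF$ and $Y^{m-1}q\notin XF$, we have $w\notin I^{r+m-2}$. Lemma \ref{rees} gives $\reg R\ge r+m-1$.

\smallskip
{\it The upper bound for $\reg R$.} The \v{C}ech complex on $Xt,Yt$ shows that $H^i_{R_+}(R)=0$ for $i\neq1,2$, and that
$$H^1_{R_+}(R)=(R_{Xt}\cap R_{Yt})/R.$$
Let the variables of a polynomial ring $A[U,V]$ act on $R$ as $Xt$ and $Yt$. Then $R$ is a quotient of a direct sum of modules $A[U,V](-s)$ with $s\le r$. Since $H^2_{(U,V)}$ is right exact, $a_2(R)\le r-2$.

It remains to prove that $H^1_{R_+}(R)_n=0$ for $n\ge r+m-1$. Suppose that this fails for some such $n$. As $R$, $R_{Xt}$ and $R_{Yt}$ are spanned by Laurent monomials, there is a Laurent monomial $\mu\notin I^n$ in $x,y$ such that $X^N\mu,Y^N\mu\in I^{n+N}$ for some $N$.

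The $d$ elements of $B$ are independent over $P$, so their exponents of $x$ represent every class modulo $d$ exactly once. Hence each Laurent monomial $z$ of degree $nd$ has a unique expression
$$z=hX^uY^v,\qquad h\in B,\quad u,v\in\ZZ.$$
Here $u+v\ge n-r\ge m-1$, and $z\in F$ if and only if $u,v\ge0$.

Consider the Laurent monomials $z$ of degree $nd$ with $\mu/z\in A$. They form a finite chain in which each term is $x/y$ times the preceding one. None of them lies in $F$, because $\mu\notin I^n$. So each is of one of the two types
$$u\le-1,\ v\ge m\qquad\text{or}\qquad u\ge m,\ v\le-1.$$
Since $X^N\mu$ is divisible by a monomial of $F_{n+N}$, some term $z$ satisfies $X^Nz\in F$. This term has $v\ge0$, so it is of the first type. In the same way $Y^N\mu$ yields a term of the second type. Therefore, at some step of the chain, $u$ and $v$ move in opposite directions, each by more than $m$.

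However, for $h=f^ig^j\in B$, the identities \eqref{gthree} and \eqref{gfourth} give
$$
\frac{x}{y}\,h=
\begin{cases}
f^{i-b}g^{j+b}\cdot X^{-m}Y^{m} & \text{if } j<e \text{ and } i\ge b,\\
f^{i+a}g^{j}\cdot X^{-m}Y^{m-a} & \text{if } j<e \text{ and } i<b,\\
f^{i}g^{j-e}\cdot X^{c-m}Y^{m+e-c} & \text{if } j\ge e,
\end{cases}
$$
and in each case the factor before the dot belongs to $B$. In the first two cases $u$ changes by exactly $m$, and in the third both $u$ and $v$ increase. This contradiction completes the proof.
\end{proof}

\begin{Corollary}\label{gap}
Every positive integer is of the form $\reg R(I)-\reg F(I)$ for an $\mm$-primary ideal $I\subseteq k[x,y]$ which is generated by four monomials of the same degree and has a Cohen-Macaulay fiber ring.
\end{Corollary}

\begin{proof}
Given $m\ge2$, take $b=m+1$, $a=mb+1$ and $c=e=mab+1$. Then $ab-m(a+b)=a-mb=1$, so
$$abc-md=c\,\big(ab-m(a+b)\big)-mab=1.$$
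By Theorem \ref{family}, the difference of the regularities is $m-1$.
\end{proof}

\end{document}
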